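\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}

\title{Coloring Locally Sparse Graphs: the Optimal Exponent and the Full Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a graph $(k,F)$-locally-sparse if no neighborhood contains more than $k$ copies of $F$. Let $F$ be bipartite with $n$ vertices and vertex cover number $\tau\geq1$. We prove that such graphs of maximum degree $\Delta$ have chromatic number at most $(1+o(1))\Delta/\log f$ as $f=\min\{\Delta,(\Delta^n/k)^{1/\tau}\}\to\infty$. For every $F$ and throughout the range of $k$, this is optimal up to the factor $2$ that is open already for triangle-free graphs. It improves the constant, the exponent and the range in theorems of Anderson, Dhawan, and Kuchukova and of Davies and Tan. For arbitrary $F$ and all $1/2\le k<\Delta^n$ we prove the bound $O_F(\Delta/\log(\Delta k^{-1/n}))$, as conjectured by Anderson, Dhawan, and Kuchukova. Both results hold for correspondence coloring in the color-degree setting.
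\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and logarithms are natural. A graph of maximum degree $\Delta$ needs far fewer than $\Delta+1$ colors if its neighborhoods are sparse. We determine how the saving depends on the number of copies of a fixed graph in a neighborhood.

\subsection{Preliminaries}

Following Anderson, Dhawan, and Kuchukova \cite{ADK}, call $G$ \emph{$(k,F)$-locally-sparse} if each $G[N(v)]$ has at most $k$ subgraphs isomorphic to $F$. Throughout, $n=|V(F)|$, and $\tau(F)$ is the least number of vertices meeting all edges of $F$. If $F$ is bipartite, then $\tau(F)\le n/2$.

\begin{theo}[{\cite[Theorem 1.8]{ADK}}]\label{theo:ADK}
Let $F$ be bipartite, $\eps>0$, $\Delta$ large, and $1/2\le k\le\Delta^{n/10}$. Every $(k,F)$-locally-sparse graph $G$ of maximum degree $\Delta$ has $\chi(G)\le C\Delta/\log(\Delta k^{-1/n})$, where $C=4+\eps$ if $k\le\Delta^{\eps n/200}$ and $C=8$ otherwise.
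\end{theo}

They conjectured that a bound of this form, with $C$ depending on $F$, holds for every $F$ and all $1/2\le k<\Delta^n$, even for correspondence coloring \cite[Conjecture 6.1]{ADK}.

\subsection{Correspondence coloring and the color-degree setting}

A \emph{correspondence cover} $\HH=(L,H)$ of $G$ consists of a graph $H$, whose vertices are called \emph{colors}, and a partition of $V(H)$ into independent \emph{lists} $L(v)$, $v\in V(G)$. The edges between $L(u)$ and $L(v)$ must form a matching, which is empty unless $uv\in E(G)$. A \emph{proper $\HH$-coloring} picks one color from each list so that no two picked colors are adjacent. The least $q$ such that all covers with lists of size at least $q$ have one is $\chi_c(G)$. It is at least the list chromatic number of $G$, and so at least $\chi(G)$.

In the \emph{color-degree setting}, the hypotheses concern $H$ instead of $G$. This is more general: $\Delta(H)\le\Delta(G)$, and $H$ inherits $(k,F)$-local-sparsity from $G$, since each neighborhood in $H$ embeds in a neighborhood in $G$. Theorem~\ref{theo:ADK} is proved in this setting in \cite[Theorem 1.13]{ADK}.

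\subsection{Main results}

\begin{theo}\label{theo:main}
Let $F$ be a bipartite graph with $n$ vertices and $\tau=\tau(F)\ge1$. For every $\eps>0$ there is $f_0$ such that the following holds whenever $f_0\le f\le d$. If $\HH=(L,H)$ is a correspondence cover of $G$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item $H$ is $(d^n/f^\tau,F)$-locally-sparse,
\item $\Delta(H)\le d$, and
\item $|L(v)|\ge(1+\eps)d/\log f$ for all $v\in V(G)$,
\end{enumerate}
then $G$ has a proper $\HH$-coloring.
\end{theo}

\begin{corl}\label{corl:main}
For $F$ as above, every $(k,F)$-locally-sparse graph $G$ of maximum degree $\Delta$ satisfies
\[
\chi_c(G)\le(1+o(1))\frac{\Delta}{\log f}\qquad\text{as}\qquad f=\min\bigl\{\Delta,\ (\Delta^n/k)^{1/\tau}\bigr\}\to\infty .
\]
\end{corl}

The denominator in Theorem~\ref{theo:ADK} is $\frac1n\log(\Delta^n/k)$, and we replace $n$ by $\tau$. In particular, $\chi_c(G)\le(1+o(1))\Delta/\log\Delta$ whenever $k\le\Delta^{n-\tau}$. So in the entire range of Theorem~\ref{theo:ADK}, the bound for triangle-free graphs holds with no dependence on $k$. The exponent $\tau$ is the right one for every $F$.

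\begin{prop}\label{prop:lower}
For $F$ as above and $f\le\Delta$, there are $(\Delta^n/f^\tau,F)$-locally-sparse graphs $G$ of maximum degree at most $\Delta$ with $\chi(G)\ge(1/2-o(1))\Delta/\log f$ as $f\to\infty$.
\end{prop}

Our second theorem drops the assumption that $F$ is bipartite. It proves \cite[Conjecture 6.1]{ADK} in color-degree form.

\begin{theo}\label{theo:all}
For every graph $F$ on $n\geq1$ vertices there is $C$ such that the following holds for all $d\ge1$ and $1/2\le k<d^n$. If $\HH=(L,H)$ is a correspondence cover of $G$, $H$ is $(k,F)$-locally-sparse, $\Delta(H)\le d$, and all lists have size at least $Cd/\log(dk^{-1/n})$, then $G$ has a proper $\HH$-coloring.
\end{theo}

\subsubsection*{Structure of the paper}
We review earlier work in \S\ref{sec:prior} and outline the proofs in \S\ref{sec:overview}. The coloring procedure is set up in \S\ref{sec:procedure} and applied in \S\ref{sec:popular} and \S\ref{sec:clique}. The main theorems are deduced in \S\ref{sec:main}, and \S\ref{sec:remarks} has further remarks.

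\section{Discussion of previous work}\label{sec:prior}

\subsection{Sparse neighborhoods and forbidden subgraphs}

Alon, Krivelevich, and Sudakov \cite{AKS} proved that $\chi(G)=O(\Delta/\log f)$ if neighborhoods span at most $\Delta^2/f$ edges. Hurley and Pirot \cite{HP} obtained the constant $1+o(1)$ for list coloring when neighborhoods have average degree at most $\Delta/f-1$. This corresponds to $F=K_2$ in Corollary~\ref{corl:main}.

For $F=K_{a,a}$, the best previous bound is due to Davies and Tan \cite[Corollary 17]{DT}:
\[
\chi_c(G)\le\frac{(1+o(1))\Delta}{\log(\Delta(k+1)^{-1/(2a)})-a\log\log\Delta},
\]
provided the denominator tends to infinity. For $k\ge\Delta^a$, Corollary~\ref{corl:main} is smaller by a factor of at least $2-o(1)$, and it needs only $k=o(\Delta^{2a})$.

The case $k<1$ forbids a subgraph. For $3$-colorable forbidden graphs, Dhawan, Janzer, and Methuku \cite{DJM} proved $\chi(G)=O(\Delta/\log\Delta)$, and the constant $1+o(1)$ was obtained in \cite{Three}. OpenAI \cite{OAIa,OAIb} proved $\chi_c(G)=O_r(\Delta/\log\Delta)$ for $K_r$-free $G$, settling the Alon--Krivelevich--Sudakov conjecture.

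\subsection{The color-degree setting}

All these bounds use the maximum degree of $G$. In terms of $\Delta(H)$, Anderson, Bernshteyn, and Dhawan \cite{ABD} obtained the constant $4+o(1)$ for $K_{1,a,a}$-free covers, which \cite{ADK} extends. The constant $1+o(1)$ for triangle-free $G$ was conjectured by Cambie and Kang \cite{CK} and is contained in Theorem~\ref{theo:main}. We need this setting even to bound $\chi_c(G)$, because our first step lowers $\Delta(H)$ and leaves $G$ unchanged.

\subsection{Comparison of proof techniques with prior work}

Our procedure is a weighted nibble in the style of Johansson (see \cite[Chapter 13]{MR}). The convexity argument behind the constant $1$ is modeled on Shearer's \cite{She} and on its weighted form by Martinsson and Steiner \cite{MS}. Reducing degrees by repeated halving comes from \cite{AKS}. The nibbles in \cite{CJMS,BDMW} bound the codegrees of all pairs, or of all sets of a given size. We can bound them only for cliques, and handling this is the main new difficulty.

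The idea of canceling triangles by local mean-one multipliers is taken from \cite{OAIa,OAIb}; see also \cite{DDMNS}. In particular, Lemma~\ref{lemma:adjust} is a variant of the local weight adjustment lemma of \cite{OAIb}, and its proof uses duality and a cross estimate as theirs does. We give a full proof because we need each operation to have bounded total weight. A direct entropy comparison takes the place of their repeated vertex splitting.

\section{Proof overview}\label{sec:overview}

We write $N(c)$ for $N_H(c)$, and $x(S)=\sum_{c\in S}x_c$ for any vector $x$. We often use that colors in one list have disjoint closed neighborhoods. The main theorems reduce to the following two.

\begin{theo}\label{theo:popular}
Fix $\eps,\gamma>0$ and an integer $\tau\ge1$, and let $d$ be large. Suppose that $\Delta(H)\le d$, that every neighborhood in $H$ spans at most $d^{2-\gamma}$ edges, and that every $(\tau+1)$-clique of $H$ has at most $d^{1-\gamma}$ common neighbors. If all lists have size at least $(1+\eps)d/\log d$, then there is a proper $\HH$-coloring.
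\end{theo}

\begin{theo}\label{theo:clique}
For each $r\ge2$ there is $C_r$ such that the following holds for large $d$. If $H$ is $K_r$-free, $\Delta(H)\le d$, and all lists have size at least $C_rd/\log d$, then there is a proper $\HH$-coloring.
\end{theo}

The reduction keeps a small random fraction of the colors. The following lemma, proved in Appendix~\ref{app:sparsify}, lets us do so even when the new degree is a constant.

\begin{lemma}\label{lemma:sparsify}
Let $p\le1$ be a power of $1/2$ such that $D=pd$ exceeds a large absolute constant. Suppose $\Delta(H)\le d$ and all lists have size $q\le d$. For each color $c$, let $\mathcal G_c$ be a down-closed family of subsets of $N(c)$ that contains a $p$-random subset with probability at least $a$. Then some $V'\subseteq V(H)$ has at least $apq-10D^{2/3}$ colors in each list, and satisfies $\Delta(H[V'])\le D+10D^{2/3}$ and $N(c)\cap V'\in\mathcal G_c$ for all $c\in V'$.
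\end{lemma}

In our nibble, colors are picked in proportion to their weights, and surviving colors gain weight in compensation. Each color has a \emph{score}, which estimates how much longer it will stay usable. It is enough that scores start above $1$ and fall at rate at most $1+o(1)$ on average.

The obstacle is that adjacent colors with many common neighbors tend to survive together. Codegrees that are small at first can become large, if a neighborhood becomes dominated by a few groups of colors that have survived together. In Theorem~\ref{theo:popular} we counter this by replaying past deletion risks at a low rate. If such groups dominate, the replay makes the weighted degree fluctuate, and this raises the score by convexity. It follows that $(\tau+1)$-cliques keep small codegrees on average over time. Hence the neighbors that do share much of a color's neighborhood have bounded clique number, and local multipliers can neutralize them.

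We use the Lov\'asz Local Lemma \cite[Chapter 4]{MR}: if each of finitely many events has probability at most $p<1$ and is mutually independent of all but at most $1/(4p)$ of the others, then with positive probability none occurs. We also need two standard facts.

\begin{lemma}\label{lemma:conc}
For large $\lambda$, each of the following holds with probability at least $1-e^{-\lambda^2}$.
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $\Phi$ be a function of independent variables $\omega_i$. Suppose that resetting $\omega_i$ to a default value always changes $\Phi$ by at most $b_i(\omega_i)\le b$, where $\sum_i\E b_i(\omega_i)\le\mu$. Then $|\Phi-\E\Phi|\le\lambda^3(\sqrt{b\mu}+b)$.
\item An adapted sum of terms in $[0,b]$, whose conditional means add up to at most $\mu$, is at most $2\mu+\lambda^7b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the associated martingale has increments at most $2b$ in absolute value, and its conditional variances add up to at most $b\mu$. By Freedman's inequality \cite{Fre}, it deviates by $a$ with probability at most $2\exp(-a^2/(2b\mu+2ba))$.
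\end{proof}

\begin{lemma}[cf.\ \cite{AEKS}]\label{lemma:AEKS}
Let $A$ induce a $K_r$-free graph with weights $x\geq0$, and let $0<\theta<1$. Then some $A'\subseteq A$ has $x(A')\ge\theta^rx(A)$ and $x(N(u)\cap A')\le\theta x(A')$ for all $u\in A'$.
\end{lemma}

\begin{proof}
While some $u$ violates the last condition, pass to its neighborhood. This happens fewer than $r$ times.
\end{proof}

\section{The coloring procedure}\label{sec:procedure}

\subsection{Algorithm overview}

Fix $0<\gamma\le1/3$, let $\delta>0$ be sufficiently small in terms of $\gamma$, and put
\[
\lambda=\log d,\qquad Q=d^\delta,\qquad\eta=Q^{-20}.
\]
Asymptotic notation refers to $d\to\infty$ and is uniform over colors and rounds. Exponents in $Q^{O(1)}$ are absolute constants. Let $\Delta(H)\le d$ and let all lists have size $q\in[\sqrt d,d]$. After discarding edges with empty matchings, $\Delta(G)\le d^2$.

Each round advances the time $t$ by $\eta$. A \emph{state} consists of a proper partial coloring, numbers $w_c\ge0$ and $\Pi_c\ge1$ for each color $c$, and a number $\beta_v\in[1,\eta^{-2}]$ for each uncolored vertex $v$. At time $0$ nothing is colored, $w_c=1/q$, and $\Pi_c=\beta_v=1$. A color is \emph{live} if $w_c>0$, and to \emph{delete} it is to set $w_c=0$. Live colors will belong to uncolored vertices and have no used neighbor. For $c\in L(v)$, let
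\[
m_v=w(L(v)),\quad x_c=\beta_vw_c,\quad\tilde x_c=\frac{x_c}{\Pi_c},\quad y_c=x(N(c)),\quad T_c=\sum_{u\in N(c)}x_u\,x(N(c)\cap N(u)),
\]
with $x_c=0$ if $c$ is not live. The state is \emph{regular} if $w_c\le d^{-\gamma}$ and $y_c\le Q$ for all live $c$, and $\eta\le m_v\le2$ for all uncolored $v$.

A \emph{move} is a function $h\colon V(H)\to[0,Q]$ whose support $S_h=\{c:h_c\ne1\}$ consists of live colors within distance $2$ of a single color and satisfies
\[
x(S_h)\le Q^{200},\qquad x(S_h\cap L(v))\le d^{-\gamma/3}\quad\text{for all }v.
\]
A round uses a finite family of moves, with \emph{rates} $\nu(h)\ge0$ such that $\sum_{h:c\in S_h}\nu(h)\le Q$ for all $c$.

Each live color also has a \emph{score} $g_c$. This is a function of $w_c$, $\Pi_c$, and the pairs $(x_u,\Pi_u)$ for those $u\in N(c)$ with $x_u>0$. The function may depend on the history, but it is fixed before the round that produces its arguments. We require the following, for constants $C_0,\eps_0>0$.
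\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Scores lie in $[0,C_0]$, are at least $1+\eps_0$ at time $0$, and vanish at times $t\ge C_0$. In every state reached, $g_c>0$ implies $w_c\le d^{-\gamma}$ and $y_c\le Q$.
\item\label{G2} For all values of the arguments, deleting $S\subseteq N(c)$ raises $g_c$ by an amount in $[0,Qx(S)]$.
\end{enumerate}

\medskip\noindent\textbf{One round.}
\begin{enumerate}[label=\arabic*.]
\item Independently, \emph{call} each uncolored $v$ with probability $p_v=\min\{1,\eta\beta_vm_v\}$. A called vertex draws $\ell=\lceil\lambda^3\rceil$ independent \emph{candidates} from its list, in proportion to $w$. Thus $c\in L(v)$ is a first candidate with probability $p_c=p_vw_c/m_v\le\eta x_c$.
\item Independently, draw a Poisson variable $n_h$ with mean $\eta\nu(h)$ for each move.
\item Let $\beta_v^*=\min\{\beta_v/(1-p_v),\eta^{-2}\}$. For $c\in L(v)$, with $0^0=1$, put
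\begin{gather*}
X_c=\mathbf 1[\text{no first candidate is in }N(c)]\,e^{p(N(c))},\qquad Y_c=\prod_hh_c^{n_h}e^{-\eta\nu(h)(h_c-1)},\\
Z_c=\mathbf 1[v\text{ is not called}]\,X_c\,\beta_v^*/\beta_v .
\end{gather*}
The tentative new values are $w_c^*=w_cX_cY_c$, $x_c^*=x_cZ_cY_c$, and $\Pi_c^*=\Pi_c\prod_h\max\{h_c,1\}^{n_h}$.
\item Color each called vertex with its earliest candidate that is adjacent to no other candidate.
\item Adopt the tentative values. Delete the colors of called vertices, the neighbors of used colors, and the colors with $Y_c>Q^5$. Then delete the colors of score $0$.
\end{enumerate}

A star marks a quantity computed at time $t+\eta$ from the tentative values, and a prime marks its value after the round. For live $c$, let $\E^c$ be expectation under the measure with density $X_cY_c/\E X_c$. Under this measure the variables of the round are still independent. First candidates are conditioned to avoid $N(c)$, and $n_h$ is Poisson with mean $\eta\nu(h)h_c$. Put $\Psi_v=\sum_{c\in L(v)}w_cg_c$.

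\begin{lemma}\label{lemma:round}
Assume \ref{G1} and \ref{G2}. From a regular state, some outcome of the round colors all called vertices and satisfies the following, for every $v$ that remains uncolored and every $z\in V(H)$:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\Psi_v'\ge\sum_{c\in L(v)}w_c\,\E^cg_c^*-\eta/Q$;
\item $m_v'\le m_v+\eta/Q$;
\item $\sum_{u\in N(z)}\tilde x_uZ_u\le(1+\eta)\tilde x(N(z))+Q^{150}$.
\end{enumerate}
\end{lemma}

We always choose such an outcome. The following criterion is then all we need.

\begin{prop}\label{prop:criterion}
Assume \ref{G1}, \ref{G2}, and the following.
\begin{enumerate}[label=\upshape(G3)]
\item\label{G3} In every regular state reached, moves and rates can be chosen so that $\E^cg_c^*\ge g_c-(1+o(1))\eta$ for all live $c$.
\end{enumerate}
Then there is a proper $\HH$-coloring for large $d$.
\end{prop}

\begin{proof}
Suppose all states so far are regular, and $v$ is still uncolored after the current round. Then $p_v<1$ in every round so far, so the cap $\eta^{-2}$ on $\beta_v$ was not reached in the earlier ones. Each earlier round thus lowered $1/\beta_v$ by $\eta m_v$, and currently $1/\beta_v>\eta m_v$. So the sum of $\eta m_v$ over all rounds so far is less than $1$.

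There are $O(1/\eta)$ rounds, so Lemma~\ref{lemma:round} gives $\Psi_v'\ge\eps_0-o(1)$ and $m_v'\le1+o(1)$. As $m_v'\ge\Psi'_v/C_0$, the new state is regular. At time $C_0$ all scores vanish, so no uncolored vertex can remain.
\end{proof}

To check \ref{G3} we use the following moment bounds.

\begin{lemma}\label{lemma:moments}
In a regular state, let $c$ be live and let $S$ be a set of $O(1)$ live neighbors of $c$. Then
\begin{equation}\label{eq:product}
\E^c\prod_{u\in S}Z_u\le(1+\eta^2)\exp\Bigl(\sum_{\{u,u'\}\subseteq S\cup\{c\}}p(N(u)\cap N(u'))\Bigr),
\end{equation}
where the sum is over $2$-element subsets. For live $u\in N(c)$,
\begin{equation}\label{eq:first}
\E^cx_u^*\le x_u\Bigl(1+p(N(c)\cap N(u))+\eta\sum_h\nu(h)(h_c-1)(h_u-1)+\eta Q^{-10}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The neighbors of $c$ lie in distinct lists, so
\begin{equation}\label{eq:EX}
1\ge\E X_c=\prod_{z\in N(c)}(1-p_z)e^{p_z}\ge1-\sum_{z\in N(c)}p_z^2\ge1-\eta^3 .
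\end{equation}
Let $B$ be the union of the sets $N(u)$, $u\in S\cup\{c\}$. Apart from the constants $e^{p(N(u))}$, the expectation $\E[X_c\prod_SZ_u]$ factors over the vertices $v$. If $L(v)$ meets $S$, the factor is $(1-p_v)\beta_v^*/\beta_v\le1$. Otherwise it is $1-p(B\cap L(v))\le e^{-p(B\cap L(v))}$. Lists of the first kind contain $O(1)$ colors of $B$, each with $p_z\le\eta^3$. Bonferroni's inequality for $p(B)$ now gives \eqref{eq:product}.

Next, $\E^cY_u=\E[Y_cY_u]=\exp(\eta\sum_h\nu(h)(h_c-1)(h_u-1))$. Multiply this by \eqref{eq:product} for $S=\{u\}$. The resulting exponent is at most $2\eta Q^3$ in absolute value, which gives \eqref{eq:first}.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:round}}

Call an event \emph{likely} if it fails with probability $O(e^{-\lambda^2})$. The default value of a vertex variable is ``not called,'' and that of $n_h$ is $0$.

\emph{The sums in {\rm(i)} and {\rm(ii)}.} Let $\Phi$ be the value of $\sum_{c\in L(v)}w_c^*g_c^*$ after deleting only the colors with $Y_c>Q^5$. Since $\E Y_c=1$ and $\operatorname{Var}Y_c\le2\eta Q^3$, we have $\E[Y_c\mathbf 1[Y_c>Q^5]]\le8\eta Q^{-2}$. By \ref{G2} and \eqref{eq:EX},
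\[
\E\Phi\ge\sum_{c\in L(v)}w_c\E^cg_c^*-O(\eta Q^{-2}).
\]
Resetting one variable changes $(w^*,\Pi^*)$ only on a set $S'$ and $(x^*,\Pi^*)$ only on a set $S$. For a move, $S'=S=S_h$. For a vertex $v'$ with first candidate $z$, they are $S'=N(z)$ and $S=N(z)\cup L(v')$. Compare both outcomes with the one in which the neighbors in $S$ are deleted. By \ref{G2}, $\Phi$ changes by at most
\[
Q^{O(1)}\Bigl(w(S'\cap L(v))+\sum_{c\in L(v)}w_c\,x(N(c)\cap S)\Bigr)\le Q^{O(1)}\bigl(d^{-\gamma/3}+d^{-\gamma}x(S)\bigr)\le Q^{O(1)}d^{-\gamma/3}.
\]
Each live color lies in $S$ for at most $2$ non-default variables in expectation. So the expectations of the left-hand side add up to $Q^{O(1)}$. By Lemma~\ref{lemma:conc}(a), it is likely that $|\Phi-\E\Phi|\le\eta Q^{-2}$. The same argument with all scores replaced by $1$ shows that (ii) is likely.

\emph{The sum in {\rm(iii)}.} Let $W=\tilde x(N(z))$. We have $\E Z_u\le1$ and $Z_u\le2\eta^{-2}$ for live $u$, and candidates are live. So Lemma~\ref{lemma:conc}(a) applies with $b=Q^{42}$ and $\mu=Q^{41}W$. The deviation is likely at most $Q^{43}(\sqrt W+1)\le\eta W+Q^{150}$.

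\emph{Conflicts.} Call a color \emph{hit} if it is adjacent to a candidate. The candidates of one vertex hit weight at most $\ell d^{-\gamma}$ in $L(v)$, and the means of these contributions add up to at most $\ell\eta Qm_v$. By Lemma~\ref{lemma:conc}(b), it is likely that
\begin{equation}\label{eq:hit}
w(\{c\in L(v):c\text{ is hit}\})\le\eta Q^2m_v .
\end{equation}
The candidates of $v$ are independent of this set, so it is likely that they are not all hit.

Say that $v'$ \emph{stumbles} if its first candidate is hit. We bound the weight in $L(v)$ adjacent to the other candidates of stumbling vertices. Expose the vertices in a fixed order. Count $v'$ only if its first candidate is hit by an earlier vertex, and the colors of $L(v')$ hit by earlier vertices have weight at most $\eta Q^2m_{v'}$. Its contribution is at most $\ell d^{-\gamma}$ and has conditional mean at most
\[
\eta Q^2\ell\sum_{z\in L(v')}p_z\,w(N(z)\cap L(v)).
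\]
These bounds add up to at most $2\ell\eta^2Q^3$, so the total is likely at most $\eta^2Q^4$. Repeat this in the reverse order. If \eqref{eq:hit} holds everywhere, each stumbling vertex is counted in one of the two orders.

Each event above is attached to a vertex of $G$. Events attached to vertices at distance more than $6$ share no variables, so the dependency degree is $d^{O(1)}$. By the Local Lemma, all these events hold simultaneously in some outcome. In it, every called vertex is colored. Neighbors of first candidates already have $w_c^*=0$, so deleting the neighbors of used colors lowers $\Phi$ by only $O(Q^5\cdot\eta^2Q^4)$. By \ref{G2}, the remaining deletions do not lower it. This proves (i). \qed

\section{Proof of Theorem~\ref{theo:popular}}\label{sec:popular}

We may assume $\gamma=\eps\le1/100$, and it suffices to treat $q=\lceil(1+10\eps)d/\lambda\rceil$. Take $\delta\le\eps$ as in \S\ref{sec:procedure}, and set
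\[
j=\Bigl\lceil\frac{\tau+2}{\eps}\Bigr\rceil,\qquad\kappa=\frac{\delta}{10j^2},\qquad r=\lceil2\tau^2\kappa^{-\tau}\rceil,\qquad\zeta=\lambda^{-1/2},\qquad\xi=\xi(t)=\frac{\kappa e^{-At}}{4r+6},
\]
where $A$ is a constant that is large in terms of $\eps,\kappa,r$. Only times $t\le1/\eps+\eta$ occur, so $\xi$ is bounded below by a positive constant.

\subsection{Scores and moves}

We keep records $\sigma_z$ for all colors $z$ and $s_c$ for live colors $c$. They start at $0$ and are updated by
\[
\sigma_z^*=(1+\eta\zeta)\sigma_z+p_z,\qquad s_c^*=s_c+\eta(y_c+\eps\lambda).
\]
Both updates are known before the round. Let $R(u,u')=\sigma(N(u)\cap N(u'))$. An edge $cu$ is \emph{heavy} if $R(c,u)>\kappa\lambda$ and \emph{light} otherwise. A triangle is light if all its edges are. Let $\hat y_c$ be the $x$-weight of the heavy neighbors of $c$.

Let $\mathcal K_c$ be the family of common neighborhoods of the $(\tau+1)$-cliques containing $c$. For $S\subseteq N(c)$, define
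\begin{align*}
M(S)&=\prod_{u\in S}\tilde x_u\cdot\exp\Bigl(-\sum_{\{u,u'\}\subseteq S\cup\{c\}}R(u,u')\Bigr),\\
\Theta_c&=\sum_{u:\,cu\text{ light}}(R(c,u)-t)_+\,M(\{u\})+d^{5\kappa}\sum_{(u,z):\,cuz\text{ a light triangle}}M(\{u,z\}).
\end{align*}
The score is $g_c=(U-\eps-P_1-\dots-P_5)_+$, where
\begin{gather*}
U=\frac{(1-2\eps)\lambda-s_c}{y_c+\eps\lambda},\qquad P_1=\max_{B\in\mathcal K_c}\frac{2\sigma(B)}{\eps\kappa^\tau\lambda},\qquad
P_2=\min_{E\subseteq N(c)}\Bigl(x(E)+d\sum_{B\in\mathcal K_c}\ \sum_{\substack{S\subseteq B\setminus E\\|S|=j}}M(S)\Bigr),\\
P_3=d^{3\kappa}e^{-3t}\Theta_c,\qquad P_4=d^{\xi}\hat y_c,\qquad P_5=\frac{\log\Pi_c}{\eps\kappa\lambda}.
\end{gather*}
An empty maximum is $0$. A live color has positive score, so $\eps<U\le1/\eps$ and each $P_i<1/\eps$. Hence
\begin{equation}\label{eq:live}
s_c\le(1-2\eps-\eps^2)\lambda,\quad y_c\le\lambda/\eps,\quad\Pi_c\le d^\kappa,\quad\hat y_c=O(d^{-\xi}),\quad\Theta_c=O(d^{-3\kappa}).
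\end{equation}
By induction, also $\sigma(N(c))\le s_c\le\lambda$.

\begin{claim}\label{claim:cliquefree}
The heavy neighbors of a live color $z$ induce a $K_r$-free graph.
\end{claim}

\begin{proof}
Suppose $r$ of them form a clique. Their neighborhoods cut out $r$ subsets of $N(z)$, each of $\sigma$-weight at least $\kappa\lambda$, and $\sigma(N(z))\le\lambda$. By H\"older's inequality, $\tau$ independent uniform choices among these subsets have expected intersection weight at least $\kappa^\tau\lambda$. Choices with a repetition contribute at most $\tau^2\lambda/r\le\kappa^\tau\lambda/2$. So some $B\in\mathcal K_z$ has $\sigma(B)\ge\kappa^\tau\lambda/2$, contrary to $P_1<1/\eps$.
\end{proof}

We use two kinds of moves.

\emph{Replays.} For each color $z$, live or not, take the move that is $0$ on the live neighbors of $z$ and $1$ elsewhere. Its rate is $\zeta\sigma_z$.

\emph{Boosts.} Put $b=A\xi\lambda/2$, $\theta=d^{-4\xi}$, and $K=\lambda^6d^\xi$. Call a heavy edge $cz$ between live colors \emph{hot} if $x(N(c)\cap N(z))\ge b$. The hot neighbors of a live $z$ have weight at most $1$. Partition them into sets $A_i$, with numbers $\pi_i$, such that
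\[
\theta^{r+1}\le\pi_i\le1,\qquad\sum_i\pi_i\le2,\qquad x(N(u)\cap A_i)\le\theta\pi_i\quad\text{for }u\in A_i .
\]
To do so, extract sets by Claim~\ref{claim:cliquefree} and Lemma~\ref{lemma:AEKS}, with $\pi_i=x(A_i)$, until the rest has weight at most $\theta$. The rest is the last set and has $\pi_i=1$. For each $z$ and $i$, take the move that is $1+K/\pi_i$ on $A_i$, is $0$ on the other live neighbors of $z$, and is $1$ elsewhere. Its rate is $\lambda^{-4}x_z\pi_i$.

These are valid moves. Their values are at most $d^{(4r+6)\xi}\le Q$, the total rate at a color is at most $\zeta\lambda+1$, and each support lies in some $N(z)$. Moreover,
\[
\tilde x_u^*\le\tilde x_uZ_ue^{\eta(\zeta\lambda+1)}.
\]
So Lemma~\ref{lemma:round}(iii), over $O(1/\eta)$ rounds, gives $\tilde x(N(z))\le Q^{171}$ for every $z$. By \eqref{eq:live}, $x(N(z))\le Q^{172}$.

We check \ref{G1}. By induction $w_c\le\Pi_ce^{s_c}/q$, which is at most $d^{-\eps}$ when $g_c>0$. Scores vanish by time $1/\eps$, since $s_c\ge\eps\lambda t$. At time $0$ we have $y_c\le(1-9\eps)\lambda$, so $U\ge1+6\eps$. Also at time $0$, $P_1=P_4=P_5=0$, while the hypotheses of the theorem give
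\[
P_2\le d^{\tau+1}(\lambda d^{-\eps})^j=o(1),\qquad P_3\le2\lambda^2d^{8\kappa-\eps}=o(1).
\]

For \ref{G2}, monotonicity is clear. For the upper bound we may assume that $x(S)\le1$ and that the score after the deletion is positive, so $y_c=O(\lambda)$. Then $P_2$ changes by at most $x(S)$, as one may add $S$ to $E$. Each of $U,P_3,P_4$ changes by at most $d^{9\kappa}x(S)$, and $P_1,P_5$ do not change.

\subsection{The expected change of the score}

It remains to verify \ref{G3}. Fix a live $c$; below, $u$ and $u'$ range over its live neighbors. By \eqref{eq:live}, $x_u\le d^{2\kappa}M(\{u\})$ if $cu$ is light, and $x_ux_z\le d^{5\kappa}M(\{u,z\})$ if $cuz$ is a light triangle. Therefore
\[
T_c\le\Theta_c+2\hat y_cy_c+\sum_ux_u\hat y_u=o(1),\qquad\sum_ux_u(R(c,u)-t)_+\le d^{2\kappa}\Theta_c+\lambda\hat y_c=o(1).
\]
Write $\rho_u=R^*(c,u)-R(c,u)=p(N(c)\cap N(u))+\eta\zeta R(c,u)$. For every $E\subseteq N(c)$ it follows that
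\begin{equation}\label{eq:rho}
\sum_{u\in E}x_u\rho_u=o(\eta)(1+x(E)).
\end{equation}

Let $\varphi$ be $\lambda^2d^\xi$ times the $x$-weight of the hot neighbors of $c$, so $\varphi=O(\lambda^2)$. Consider the contribution of the boosts to $\sum_h\nu(h)(h_c-1)(h_u-1)$.
\begin{itemize}
\item Those with $h_c=h_u=0$ contribute at most $2\lambda^{-4}y_c=o(1)$ for each $u$.
\item Those with $h_c,h_u>1$ contribute at most $\varphi K\theta=o(d^{-\xi})$ after summing against $x_u$.
\item The others contribute nonpositive terms. Those with $h_c>1$ and $h_u=0$ contribute at most $-\varphi(b-1)$ after summing against $x_u$.
\end{itemize}
So \eqref{eq:first} and \eqref{eq:rho} give, for every $E\subseteq N(c)$,
\begin{align}
\E^cx^*(E)&\le(1+o(\eta))x(E)+\sum_{u\in E}x_u\rho_u+o(\eta d^{-\xi}),\label{eq:subset}\\
\E^cy_c^*&\le y_c+o(\eta\lambda)-\eta\varphi b/2.\label{eq:degree}
\end{align}

Let $G_u$ be the factor of $Y_u$ that comes from replays. Bonferroni's inequality bounds $\E^c\prod_{u\in S}G_u$ by $\exp(\eta\zeta\sum R(u,u'))$, where the sum is over the pairs in $S\cup\{c\}$. Also $\tilde x_u^*\le(1+o(\eta))\tilde x_uZ_uG_u$. With \eqref{eq:product}, we obtain
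\begin{equation}\label{eq:M}
\E^cM^*(S)\le(1+o(\eta))M(S)\qquad\text{for }|S|\le j .
\end{equation}

Finally, let $\Gamma=\sum x_ux_{u'}$, summed over the ordered pairs of light neighbors of $c$ with $R(u,u')\ge2\kappa\lambda$. We show that $U$ gains in proportion to $\varphi$ and $\Gamma$, and that these gains pay for the growth of the penalties $P_i$.

\begin{claim}\label{claim:U}
$\E^cU^*\ge U-\eta-o(\eta)+c_0\eta\varphi b/\lambda+c_0\eta\kappa\zeta\Gamma/\lambda$, where $c_0>0$ depends only on $\eps$.
\end{claim}

\begin{proof}
Let $\psi(y)=((1-2\eps)\lambda-s_c^*)/(y+\eps\lambda)$, so that $\psi(y_c)=U-\eta$. The numerator lies in $[\eps^2\lambda/2,\lambda]$. On $[0,2\lambda/\eps]$, therefore, $-\psi'$ has order $1/\lambda$ and $\psi''$ has order $1/\lambda^2$, with constants depending only on $\eps$.

Condition on the replays. By the proof of Lemma~\ref{lemma:moments}, the conditional mean of $y_c^*$ is at most $\bar y=\sum_ux_ub_uG_u$, where the $b_u=1+o(1)$ are deterministic and $\E^c\bar y$ obeys the bound \eqref{eq:degree}. Jensen's inequality gives $\E^cU^*\ge\E^c\psi(\bar y)$. Note that $0\le\bar y\le2y_c$.

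Under $\E^c$ the replays indexed by $N(c)$ never occur, and the others are unaffected. Hence $\E^cG_u\ge1$ and
\[
\operatorname{Cov}^c(G_u,G_{u'})=\E^cG_u\,\E^cG_{u'}\bigl(e^{\eta\zeta\sigma((N(u)\cap N(u'))\setminus N(c))}-1\bigr)\ge\eta\zeta\,(R(u,u')-R(c,u))_+ .
\]
So $\operatorname{Var}^c\bar y\ge\eta\zeta\kappa\lambda\Gamma/2$. The claim follows from Taylor's theorem for $\psi$ at $y_c$.
\end{proof}

\begin{claim}\label{claim:P12}
$\E^c(P_1^*+P_2^*)\le P_1+P_2+o(\eta)+O(\eta\sqrt\Gamma/\lambda)$.
\end{claim}

\begin{proof}
Let $E$ attain the minimum in $P_2$, so $x(E)\le1/\eps$. Using the same $E$ after the round, \eqref{eq:rho}, \eqref{eq:subset} and \eqref{eq:M} give $\E^cP_2^*\le P_2+o(\eta)$.

Fix $B\in\mathcal K_c$, and let $W$ be the $x$-weight of the light neighbors of $c$ in $B\setminus E$. Expand $W^j$ as a sum over $j$-tuples. The tuples with distinct entries and all $R(u,u')<2\kappa\lambda$ contribute at most $j!\,d^{(j+j^2)\kappa}P_2/d\le1$. Since $\sum_ux_u^2\le1$, the others contribute at most $j^2(\Gamma+1)W^{j-2}$. Thus $W^2\le1+j^2(\Gamma+1)$, and
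\[
x(B)\le W+x(E)+\hat y_c=O(1+\sqrt\Gamma).
\]
Now use $\sigma^*(B)-\sigma(B)\le\eta x(B)+\eta\zeta\lambda$.
\end{proof}

\begin{claim}\label{claim:P34}
$\E^c(P_3^*+P_4^*)\le P_3+P_4+o(\eta)+O(\eta\varphi/\lambda)$.
\end{claim}

\begin{proof}
For light $cu$, let $a_u$ be the $x$-weight of the colors $z$ such that $cuz$ is a light triangle. Then $p(N(c)\cap N(u))\le\eta(a_u+\hat y_c+\hat y_u)$. As $\hat y_c+\hat y_u+\zeta t\le1$,
\[
(R^*(c,u)-t-\eta)_+\le(1+\eta\zeta)(R(c,u)-t)_++\eta a_u .
\]
Also $\sum_uM(\{u\})a_u\le\Theta_c$.

Let $E_0$ be the set of $u$ such that $cu$ turns heavy in this round; this set is deterministic. Each $u\in E_0$ has $R(c,u)-t\ge1$, so a term of size at least $d^{-2\kappa}x_u$ leaves $\Theta_c$. By \eqref{eq:M},
\[
\E^c\Theta_c^*\le(1+2\eta)\Theta_c-d^{-2\kappa}x(E_0),\qquad\text{so}\qquad\E^cP_3^*\le P_3-2d^\xi x(E_0).
\]
By \eqref{eq:first}, the last term pays for the contribution of $E_0$ to $\E^cP_4^*$.

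If $cu$ is already heavy, then $\rho_u\le\eta(b+\zeta\lambda)$, plus at most $\eta\lambda/\eps$ if $cu$ is hot. Meanwhile $d^\xi$ is multiplied by $1-(2+o(1))\eta b$, and $b$ has order $\lambda$. By \eqref{eq:subset}, these neighbors contribute at most $P_4+\eta\varphi/(\eps\lambda)+o(\eta)$ to $\E^cP_4^*$.
\end{proof}

Under $\E^c$, the expected number of boosts with $h_c>1$ that occur is at most $2\eta\varphi$. Each multiplies $\Pi_c$ by at most $d^{(4r+6)\xi}$, so $\E^cP_5^*\le P_5+2\eta\varphi(4r+6)\xi/(\eps\kappa)$. Together with Claims~\ref{claim:U}--\ref{claim:P34}, this gives
\[
\E^cg_c^*\ge g_c-\eta-o(\eta)+\eta\varphi\Bigl(\frac{c_0A\xi}{2}-\frac{2(4r+6)\xi}{\eps\kappa}-O(1/\lambda)\Bigr)+\frac\eta\lambda\Bigl(c_0\kappa\zeta\Gamma-O(\sqrt\Gamma)\Bigr).
\]
The first bracket is positive for large $A$. The second is at least $-O(1/\zeta)=-o(\lambda)$. So \ref{G3} holds, and Proposition~\ref{prop:criterion} completes the proof. \qed

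\section{Proof of Theorem~\ref{theo:clique}}\label{sec:clique}

We use \S\ref{sec:procedure} with $\gamma=1/3$, so $x_c\le d^{-1/4}$ in a regular state. Write $\deg_B(c)=x(N(c)\cap B)$ and
\[
\cost_c(h)=h_c\log h_c-h_c+1+(h_c-1)\sum_{u\in N(c)}x_u(h_u-1).
\]

\begin{lemma}\label{lemma:adjust}
There is $b_0=b_0(r)\ge1$ with the following property. In any regular state in which $y_c\le\lambda$ for all live $c$, there are moves and rates such that every live $c$ satisfies
\[
T_c+\sum_h\nu(h)\cost_c(h)\le1+4b_0y_c .
\]
\end{lemma}

Assume this for now. Put $b_1=4b_0+2$, $C_1=6e^{3b_1}$, and $q=\lceil2C_1d/\lambda\rceil$, and define
\[
J_c=1+\log(1+qw_c)+y_c,\qquad g_c=\bigl(3-t-C_1e^{-b_1t}J_c/\lambda\bigr)_+ .
\]
Initially $g_c\ge2$, and $g_c>0$ implies $J_c\le\lambda/2$. So \ref{G1} holds, and \ref{G2} is clear. We have $X_c\le e^{\eta y_c}$ and $\E^c[1/Y_c]\le1$. By Jensen's inequality,
\[
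\E^c\log(1+qw_c^*)\le\eta y_c+\E^c\log Y_c+\E^c\log(1/Y_c+qw_c)\le\eta y_c+\E^c\log Y_c+\log(1+qw_c).
\]
Here $\E^c\log Y_c=\eta\sum_h\nu(h)(h_c\log h_c-h_c+1)$. With \eqref{eq:first} and Lemma~\ref{lemma:adjust}, we get $\E^cJ_c^*\le(1+\eta b_1)J_c$. This gives \ref{G3}, and the theorem follows. It remains to prove Lemma~\ref{lemma:adjust}. From now on all colors considered are live.

\subsection{Three families of moves}

All our moves have the form $h=1+K\mathbf 1_A-\mathbf 1_B$, with $K>0$ and $A,B$ disjoint. Their cost is $0$ outside $A\cup B$, and
\begin{equation}\label{eq:cost}
\cost_c(h)\le\begin{cases}K\bigl(\log(1+K)+K\deg_A(c)-\deg_B(c)\bigr)&\text{if }c\in A,\\ 1+\deg_B(c)-K\deg_A(c)&\text{if }c\in B.\end{cases}
\end{equation}
Call such a move \emph{basic} if $K$ is an integer and $A\ne\varnothing$. There are finitely many basic moves.

\emph{First family.} A basic move is \emph{free} if its cost is at most $-1$ on its whole support. Go through the free moves, raising each rate until some color in the support has total rate $\lambda^6$. Let $\Sigma$ be the set of colors that reach this total, and $V_0$ the set of the others. No free move is supported in $V_0$.

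\emph{Second family.} For each $z$ take $A=N(z)\cap V_0$, $B=N(z)\cap\Sigma$, and $K=\lambda^{-3}$, with rate $2\lambda^3x_z$. At $c\in\Sigma$ these cost $O(\lambda^5)$ in total, so the first family pays for them and for $T_c\le\lambda^2$. At $c\in V_0$ they cost at most
\[
\sum_{z\in N(c)}2x_z\bigl(\lambda^{-3}(1+\lambda)-x(N(c)\cap N(z)\cap\Sigma)\bigr)\le1-(T_c-T_c^0),
\]
where $T_c^0$ is $T_c$ computed in $H[V_0]$.

The third family will be supported in $V_0$ and will pay for $T_c^0$. Put $C=20r$. For an integer $j\ge1$, a color $z$, and $B\subseteq V_0$ with $x(B)\le e^j$, define
\[
A_j(z,B)=\{u\in N(z)\cap V_0:\deg_B(u)\ge Cj^2\}.
\]
This set is empty if $j>\sqrt\lambda$, so we may always assume that $W=e^j$ is $d^{o(1)}$.

Given $A\subseteq A_j(z,B)$ with $x(A)\le1$, we \emph{trim} $B$ as follows. Remove $A$, the colors with no neighbor in $A$, and every list meeting $B$ in weight more than $d^{-1/8}$. There are at most $Wd^{1/8}$ such lists, so afterwards $\deg_B(u)\ge Cj^2-2$ for $u\in A$. The set $A\cup B$ is then a valid support.

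\begin{claim}\label{claim:cross}
$x(A_j(z,B))\le W^{-5}$.
\end{claim}

\begin{proof}
Otherwise take a subset of weight in $(W^{-5},1]$, and apply Lemma~\ref{lemma:AEKS} to it with $\theta=W^{-3}$. We get a set $A$ with $x(A)\ge W^{-5-3r}$. For $K=\lceil W^3/x(A)\rceil$, we have $K\deg_A\le2$ on $A$ and $\log(1+K)\le(3r+9)j$.

Trim $B$. Then repeatedly discard any $u\in A$ with $\deg_B(u)<Cj^2/2$ and any $u\in B$ with $K\deg_A(u)<W+2$. Give an edge $uu'$ the mass $x_ux_{u'}$. In terms of the original $x(A)$, the mass between $A$ and $B$ starts at $x(A)(Cj^2-2)$ or more, and we discard at most
\[
x(A)Cj^2/2+W(W+2)/K\le x(A)(Cj^2/2+1).
\]
So a nonempty pair remains. By \eqref{eq:cost} it gives a free move in $V_0$, a contradiction.
\end{proof}

\emph{Third family.} Consider the basic moves supported in $V_0$ such that
\[
e_c(h)=K\bigl(\log(1+K)+Kx(A)-\deg_B(c)\bigr)\le-1\qquad\text{for all }c\in A.
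\]
We seek rates for them such that every $c\in V_0$ satisfies
\begin{equation}\label{eq:LP}
T_c^0+\sum_{h:\,c\in A}\nu(h)e_c(h)\le2b_0y_c,\qquad\sum_{h:\,c\in B}\nu(h)(1+x(B))\le2b_0y_c .
\end{equation}
By \eqref{eq:cost}, this gives the inequality in the lemma. It also lets us bound the rates. The total rate with $c\in B$ is $O(\lambda)$. If the total rate with $c\in A$ exceeds $\lambda^2$, split the moves and remove $c$ from $A$ in the excess. This preserves \eqref{eq:LP}, since $T_c^0\le\lambda^2$.

Suppose that \eqref{eq:LP} has no solution. By Farkas' lemma there are $a_c,b_c\ge0$, $c\in V_0$, with
\begin{equation}\label{eq:dual}
\sum_ca_cx_cT_c^0>2b_0\sum_c(a_c+b_c)x_cy_c,
\end{equation}
such that each move of the family satisfies $\sum_{A}a_cx_ce_c(h)+(1+x(B))\sum_{B}b_cx_c\ge0$. Apply this to $A=A_j(z,B)$, the trimmed $B$, and $K=\lfloor W^5\rfloor$. By Claim~\ref{claim:cross}, $e_c(h)\le-K$ on $A$. Hence
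\begin{equation}\label{eq:cross2}
\sum_{c\in A_j(z,B)}a_cx_c\le e^{-3j}\sum_{c\in B}b_cx_c .
\end{equation}
We show that this is impossible if $b_0$ is large in terms of $r$.

\subsection{Two random walks}

Give each ordered triangle $(u,v,z)$ in $V_0$ with $a_u>0$ the mass $a_ux_ux_vx_z$. For a family $\mathcal T$ of these that is symmetric in the last two entries, let
\[
\deg(u,v)=x(\{z:(u,v,z)\in\mathcal T\}),\qquad\alpha(v,z)=\sum_{u:\,(u,v,z)\in\mathcal T}a_ux_u .
\]
Start with all of them. Repeatedly remove all triples at a pair with $\deg(u,v)<b_0$ or with $\alpha(v,z)<b_v+b_z$, together with their mirror images. The mass removed is at most the right side of \eqref{eq:dual}. So we reach a nonempty $\mathcal T$ whose triples all satisfy $\deg(u,v)\ge b_0$ and $\alpha(v,z)\ge b_v+b_z$. Let $\pi$ be the normalized mass on $\mathcal T$.

We take two stationary walks. Each step draws one entry of a triple from $\pi$, conditioned on the other two.
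\begin{itemize}
\item Draw $(\bu,\bv_0,\bv_1)$ from $\pi$. Then draw $\bv_2$ given $(\bu,\bv_1)$, and $\bv_3$ given $(\bu,\bv_2)$.
\item Draw $(\bu_0,\bv,\bz_0)$ from $\pi$. Then draw $\bz_1$ given $(\bu_0,\bv)$, a first entry $\bu_1$ given $(\bv,\bz_1)$, and $\bz_2$ given $(\bu_1,\bv)$.
\end{itemize}
The tuples $(\bu,\bv_0,\bv_1,\bv_2)$, $(\bu,\bv_2,\bv_1,\bv_0)$, $(\bu,\bv_1,\bv_2,\bv_3)$, $(\bu_0,\bz_0,\bv,\bz_1)$, and $(\bu_1,\bz_1,\bv,\bz_2)$ all have the same law.

For a random color $\bc$ and a random variable $\bs$, put $\iota(\bc\mid\bs)=\log(x_{\bc}/\P(\bc\mid\bs))$ and $\Ent(\bc\mid\bs)=\E\,\iota(\bc\mid\bs)$. This is Shannon entropy plus $\E\log x_{\bc}$. So it decreases under conditioning, and the decrease is the mutual information $\Inf$. Given the other two entries, a second or third entry equals $z$ with probability at most $x_z/b_0\le x_z$, so its $\iota$ is nonnegative. Set
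\[
\mu_1=\Ent(\bv_2\mid\bu,\bv_0)\ge\log b_0,\qquad\mu_2=\Ent(\bz_2\mid\bv,\bu_0).
\]

\begin{claim}\label{claim:entropy}
Let $\bc\bc'$ be a random edge, and let $\bs$ and $J\ge0$ be random variables. Suppose that there are sets $B_j(\bs)$, $j\ge1$, with $\P(\deg_{B_j(\bs)}(\bc)\ge Cj^2)\le e^{-j}$ and with $\bc'\in B_j(\bs)$ whenever $j\ge J$. Then
\[
\Ent(\bc'\mid\bc,\bs)\le1+\log C+3\log(\E J+2).
\]
\end{claim}

\begin{proof}
Let $J'$ be the least integer $j\ge\max\{J,1\}$ with $\deg_{B_j(\bs)}(\bc)<Cj^2$. Then $\E J'\le\E J+1+\sum_jje^{-j}\le\E J+2$. Given $(\bc,\bs,J')$, the color $\bc'$ lies in a known set of weight at most $CJ'^2$. The Shannon entropy of the positive integer $J'$ is at most $1+\log\E J'$. The claim follows from Jensen's inequality.
\end{proof}

\emph{The first walk.} Let $\bs=(\bv_0,\bv_1)$. We have $\Ent(\bv_3\mid\bu,\bs)=\mu_1$ and
\[
\Ent(\bv_2\mid\bv_0,\bv_1)=\Ent(\bz_2\mid\bz_1,\bv)=\Ent(\bz_2\mid\bz_1,\bv,\bu_0)\le\mu_2 .
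\]
So $\Inf(\bu;\bv_2,\bv_3\mid\bs)\le2\mu_2$ by the chain rule, and $\Ent(\bv_3\mid\bs)\le\mu_1+2\mu_2$. Let
\[
J=\iota(\bv_3\mid\bs)+\iota(\bv_0\mid\bv_1,\bv_2)+\iota(\bv_1\mid\bv_2,\bv_3).
\]
All three terms are nonnegative, and $\E J\le\mu_1+4\mu_2$.

The law of $(\bv_0,\bv_1)$ at $(v,z)$ is proportional to $x_vx_z\alpha(v,z)$. Factoring the law of $(\bv_0,\bv_1,\bv_2)$ in the two directions gives
\[
\log\frac{\alpha(\bv_1,\bv_2)}{\alpha(\bv_0,\bv_1)}=\iota(\bv_0\mid\bv_1,\bv_2)-\iota(\bv_2\mid\bv_0,\bv_1)\le\iota(\bv_0\mid\bv_1,\bv_2).
\]
The same holds one step later, so $b_{\bv_3}\le\alpha(\bv_2,\bv_3)\le e^J\alpha(\bs)$. Thus for $j\ge J$ the color $\bv_3$ lies in
\[
B_j(\bs)=\{z:\P(\bv_3=z\mid\bs)\ge e^{-j}x_z,\ \ b_z\le e^j\alpha(\bs)\},
\]
a set of weight at most $e^j$. Since $\P(\bu=u\mid\bs)\le a_ux_u/\alpha(\bs)$, inequality \eqref{eq:cross2} shows that $\bu\in A_j(\bv_0,B_j(\bs))$ with probability at most $e^{-j}$. Claim~\ref{claim:entropy} for the edge $\bu\bv_3$ gives
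\begin{equation}\label{eq:mu1}
\mu_1\le1+\log C+3\log(\mu_1+4\mu_2+2).
\end{equation}

\emph{The second walk.} Now let $\bs=(\bu_0,\bz_0)$, so that $\Ent(\bz_2\mid\bv,\bs)=\mu_2$. Both $\Inf(\bv;\bz_1\mid\bs)$ and $\Inf(\bv;\bz_2\mid\bs,\bz_1,\bu_1)$ are at most $\mu_1$. The pair $(\bv,\bz_1)$ is exchangeable, and given it, $\bu_0$ and $\bu_1$ are independent with the same law. Also, $\bz_2$ is independent of $\bu_0$ given $(\bu_1,\bv)$. Therefore
\begin{align*}
\Inf(\bv;\bu_1\mid\bs,\bz_1)&\le\Ent(\bu_1\mid\bu_0,\bz_1)-\Ent(\bu_1\mid\bv,\bz_1)=\Ent(\bu_0\mid\bu_1,\bv)-\Ent(\bu_0\mid\bv,\bz_1)\\
&\le\Ent(\bu_0\mid\bv,\bz_2)-\Ent(\bu_0\mid\bv,\bz_1)=\Ent(\bz_2\mid\bv,\bu_0)-\Ent(\bz_1\mid\bv,\bu_0)\le\mu_2 .
\end{align*}
The last equality holds because $(\bv,\bz_1)$ and $(\bv,\bz_2)$ have the same law. By the chain rule, $J=\iota(\bz_2\mid\bs)\ge0$ has mean at most $2\mu_1+2\mu_2$.

Take $B_j(\bs)=\{z:\P(\bz_2=z\mid\bs)\ge e^{-j}x_z\}$. Since $\P(\bv=v\mid\bs)\le x_v$, Claim~\ref{claim:cross} shows that $\bv\in A_j(\bu_0,B_j(\bs))$ with probability at most $e^{-5j}$. Claim~\ref{claim:entropy} for the edge $\bv\bz_2$ gives
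\begin{equation}\label{eq:mu2}
\mu_2\le1+\log C+3\log(2\mu_1+2\mu_2+2).
\end{equation}

By \eqref{eq:mu1} and \eqref{eq:mu2}, $\max\{\mu_1,\mu_2\}$ is bounded in terms of $r$. For large $b_0$ this contradicts $\mu_1\ge\log b_0$. So \eqref{eq:LP} has a solution, and Lemma~\ref{lemma:adjust} is proved. \qed

\section{Proofs of Theorems~\ref{theo:main} and~\ref{theo:all}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Here asymptotic notation refers to $f\to\infty$. We may assume that $\eps\le1$ and that all lists have size $q=\lceil(1+\eps)d/\log f\rceil\le d$. Choose a power $p$ of $1/2$ such that $D=pd$ lies in $(f^{1-\eps/4}/2,f^{1-\eps/4}]$. Put $\gamma=\eps/(8n^2)$ and $k=d^n/f^\tau$.

Let $\mathcal G_c$ consist of the sets $S\subseteq N(c)$ that span at most $D^{2-\gamma}$ edges and in which every $\tau$-clique has at most $D^{1-\gamma}$ common neighbors. We show that a $p$-random subset of $N(c)$ lies in $\mathcal G_c$ with probability $1-o(1)$.

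First, $F$ is a spanning subgraph of some $K_{a,b}$. So there are at most $n!\,k+n^2d^{n-1}=O(d^n/f)$ homomorphisms from $K_{a,b}$ to $H[N(c)]$. If $N(c)$ spans $\rho d^2/2$ edges, two applications of H\"older's inequality give at least $\rho^{ab}d^n$ of them. Hence $\rho=O(f^{-1/n^2})$. By Markov's inequality, the edge condition fails with probability $o(1)$.

Next, let $\theta=D^{-\gamma}/2$. Call a $\tau$-clique in $N(c)$ \emph{popular} if it has at least $\theta d$ common neighbors in $N(c)$. A $\tau$-clique and any $n-\tau$ of its common neighbors span a copy of $F$, since a vertex cover of $F$ can be mapped onto the clique. Each $n$-set arises in this way at most $2^n$ times. So the number of popular cliques is
\[
O\bigl(k(\theta d)^{\tau-n}\bigr)=O\bigl(\theta^{-n}(d/f)^\tau\bigr).
\]
The probability that one of them is retained is $O(D^{\gamma n}(D/f)^\tau)=o(1)$. By the Chernoff bound, the probability that some other $\tau$-clique is retained with more than $2\theta D$ common neighbors is at most $D^\tau e^{-\theta D/3}=o(1)$.

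Lemma~\ref{lemma:sparsify} now gives a subcover of maximum degree at most $D'=D+10D^{2/3}$. Its lists have size at least
\[
(1+\eps-o(1))\frac{D}{\log f}\ge\Bigl(1+\frac\eps3\Bigr)\frac{D'}{\log D'} .
\]
It satisfies the hypotheses of Theorem~\ref{theo:popular} with $D'$ and $\eps/3$ in place of $d$ and $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:all}]
Let $f=dk^{-1/n}\in(1,2d]$, and let $f_0$ be large in terms of $n$. Lists of size at least $8d$ always suffice \cite[Proposition 3.1]{ADK}, so $C\ge8\log f_0$ handles $f\le f_0$.

For $f>f_0$, take $C\geq 8C_{n+1}$ and shrink the lists to size $q=\lceil8C_{n+1}d/\log f\rceil\le d$. Choose a power $p$ of $1/2$ with $D=pd\in(f/8,f/4]$. Let $\mathcal G_c$ consist of the subsets of $N(c)$ containing no copy of $F$. A $p$-random subset lies outside $\mathcal G_c$ with probability at most $kp^n=(D/f)^n\le1/4$. So Lemma~\ref{lemma:sparsify} gives a $K_{n+1}$-free subcover of maximum degree at most $2D$, whose lists have size at least $4C_{n+1}D/\log f\ge C_{n+1}\cdot2D/\log(2D)$. Now apply Theorem~\ref{theo:clique}.
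\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{theo:main} concerns a fixed $F$, whereas \cite[Theorem 1.13]{ADK} lets $F=K_{a,b}$ grow slowly with $d$. In that regime we do not obtain the exponent $\tau$, but we do lower the constant to $1$.

\begin{prop}
Fix $0<\eps\le1/100$. Let $d$ be large, $ab\le\eps\log d/(4\log\log d)$, and $1/2\le k\le d^{(a+b)/10}$. If $H$ is $(k,K_{a,b})$-locally-sparse and $\Delta(H)\le d$, then lists of size at least $(1+10\eps)d/\Lambda$ suffice, where $\Lambda=\log(dk^{-1/(a+b)})$.
\end{prop}

\begin{proof}
Use $\gamma=\eps$, no moves, and the score $(U-\eps)_+$ from \S\ref{sec:popular}, with $\Lambda\ge0.9\lambda$ in place of $\lambda$ in the definitions of $q$, $s_c$ and $U$. Conditions \ref{G1} and \ref{G2} hold as before. Live colors have $x_c\le k^{-1/(a+b)}d^{-\eps}$ and $y_c\le W=\Lambda/\eps$. So the $x$-weighted number of homomorphisms from $K_{a,b}$ to $H[N(c)]$ is at most
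\[
(a+b)!\,d^{-\eps}+2(a+b)^2d^{-\eps}W^{a+b-1}\le W^{a+b}d^{-\eps/2}.
\]
By H\"older's inequality, $T_c\le W^2d^{-\eps/(2ab)}=O(1)$. Now \eqref{eq:first} gives $\E^cy_c^*\le y_c+O(\eta)$, and Jensen's inequality gives \ref{G3}.
\end{proof}

We leave the factor $2$ between Corollary~\ref{corl:main} and Proposition~\ref{prop:lower}. The construction in Appendix~\ref{app:lower} applies to any triangle-free graph, so a constant below $1$ would improve the leading term of Shearer's bound \cite{She} on the independence number. We have not determined how the constant in Theorem~\ref{theo:all} depends on $F$. It would also be interesting to know whether the savings $d^{-\gamma}$ in Theorem~\ref{theo:popular} can be relaxed to negative powers of $\log d$.

\begin{thebibliography}{99}
\bibitem{AEKS} M. Ajtai, P. Erd\H{o}s, J. Koml\'os, and E. Szemer\'edi, \emph{On Tur\'an's theorem for sparse graphs}, Combinatorica \textbf{1} (1981), 313--317.
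\bibitem{AKS} N. Alon, M. Krivelevich, and B. Sudakov, \emph{Coloring graphs with sparse neighborhoods}, J. Combin. Theory Ser. B \textbf{77} (1999), 73--82.
\bibitem{ABD} J. Anderson, A. Bernshteyn, and A. Dhawan, \emph{Coloring graphs with forbidden almost bipartite subgraphs}, Random Structures Algorithms (2025).
\bibitem{ADK} J. Anderson, A. Dhawan, and A. Kuchukova, \emph{Coloring locally sparse graphs}, arXiv preprint (2024).
\bibitem{Bol} B. Bollob\'as, \emph{The independence ratio of regular graphs}, Proc. Amer. Math. Soc. \textbf{83} (1981), 433--436.
\bibitem{BDMW} P. Bradshaw, A. Dhawan, A. Methuku, and M. C. Wigal, \emph{Toward Vu's conjecture}, arXiv:2508.16818.
\bibitem{CK} S. Cambie and R. J. Kang, \emph{Independent transversals in bipartite correspondence-covers}, Canad. Math. Bull. \textbf{65} (2022).
\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen, and J. Sahasrabudhe, \emph{A new lower bound for sphere packing}, arXiv:2312.10026.
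\bibitem{Three} \emph{Colouring graphs with a forbidden three-colourable subgraph}, arXiv:2612.13245.
\bibitem{DDMNS} E. Davies, A. Dhawan, A. Methuku, H. Nguyen, and J. Seo, \emph{Fractional colorings of $K_r$-free graphs with local demands}, arXiv:2611.04297.
\bibitem{DT} E. Davies and B. Tan, \emph{Large independent sets via neighborhood block dynamics, Glauber dynamics, and local occupancy}, arXiv:2611.02483.
\bibitem{DJM} A. Dhawan, O. Janzer, and A. Methuku, \emph{Independent sets and colorings of $K_{t,t,t}$-free graphs}, arXiv:2511.17191.
\bibitem{Fre} D. A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3} (1975), 100--118.
\bibitem{HP} E. Hurley and F. Pirot, \emph{Colouring locally sparse graphs with the first moment method}, arXiv:2109.15215.
\bibitem{MS} A. Martinsson and R. Steiner, \emph{Local Shearer bound}, arXiv:2501.00567.
\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
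\bibitem{OAIa} OpenAI, \emph{A logarithmic independence bound for clique-free graphs}, preprint (2026), \url{github.com/openai/math}.
\bibitem{OAIb} OpenAI, \emph{Correspondence coloring graphs with a forbidden clique}, preprint (2026), \url{github.com/openai/math}.
\bibitem{She} J. B. Shearer, \emph{A note on the independence number of triangle-free graphs}, Discrete Math. \textbf{46} (1983), 83--87.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Bollob\'as \cite{Bol} showed that there are triangle-free $D$-regular graphs $G_D$ with independence ratio at most $(2+o(1))\log D/D$. If $f>2^{-n-2}\Delta$, take $G=G_\Delta$. Its neighborhoods contain no copy of $F$.

Otherwise put $m=\lfloor\Delta/(2^{n+1}f)\rfloor$ and $D=\lfloor\Delta/m\rfloor-1$. Then $2^nf\le D=O(f)$ and $mD=(1-o(1))\Delta$. Form $G$ from $G_D$ by replacing each vertex with an $m$-clique and each edge with a complete bipartite graph. Then $\Delta(G)\le\Delta$, and $G$ has the same independence number as $G_D$. So
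\[
\chi(G)\ge\Bigl(\frac12-o(1)\Bigr)\frac{mD}{\log D}=\Bigl(\frac12-o(1)\Bigr)\frac{\Delta}{\log f}.
\]
A neighborhood in $G$ is a central $K_{m-1}$ joined to $D$ disjoint copies of $K_m$, with no edges between the copies. To embed $F$, first choose which of its vertices go to the central clique. The remaining vertices form at most $n-\tau$ components, since $n-\tau$ is the independence number of $F$. Each component goes into a single copy of $K_m$. So there are at most $2^nm^nD^{n-\tau}\le2^n\Delta^n/D^\tau\le\Delta^n/f^\tau$ embeddings. \qed

\section{Proof of Lemma~\ref{lemma:sparsify}}\label{app:sparsify}

Let $p=2^{-m}$ and $d_i=2^{-i}d$. We construct sets $V(H)=V_0\supseteq\dots\supseteq V_m$. Let $a_i(c)$ be the probability that a $2^{i-m}$-random subset of $N(c)\cap V_i$ lies in $\mathcal G_c$. We maintain that all degrees and list sizes in $H[V_i]$ are at most $d_i+10d_i^{2/3}$, and that
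\[
\sum_{c\in L(v)\cap V_i}a_i(c)\ge2^{-i}aq-10d_i^{2/3}\qquad\text{for all }v .
\]
This holds for $i=0$.

Given $V_i$, keep each of its colors independently with probability $1/2$. Each of the three kinds of quantity then has mean equal to half its previous value. Each is a sum of at most $2d_i$ independent variables in $[0,1]$. For the displayed sum this is because colors in one list have disjoint closed neighborhoods. By Hoeffding's inequality, a deviation of more than $d_i^{2/3}$ has probability at most $2\exp(-d_i^{1/3})$. Each such event shares variables with $O(d_i^3)$ others, so the Local Lemma gives a set $V_{i+1}$ with no such deviation. The bounds persist because $6d_i^{2/3}\le10d_{i+1}^{2/3}$.

Finally, $a_m(c)\in\{0,1\}$. Since the families $\mathcal G_c$ are down-closed, $V'=\{c\in V_m:a_m(c)=1\}$ is as required. \qed

\end{document}
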